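\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.} }

\title{The number of groups in reversible coagulation-fragmentation processes and random assemblies: sharp conditions for normal limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: 60F05, 60C05, 60K35, 05A16.

\noindent Keywords and phrases: Coagulation-fragmentation processes, Assemblies, Local and central limit theorems, Oscillating weights.

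\begin{abstract}
We study the number of groups at the equilibrium of a reversible coagulation-fragmentation process (CFP), or equivalently the number of components of a random assembly, when the parameter function $a$ has no regularity. Let $a_k\ge qk^{p-1}$ with $q>0$. We prove local and central limit theorems, with convergence of all moments, if $p>0$ and $\log a_k=o(k^{p/(p+2)})$, and also if $p=0$ and $ka_k=o(\log k/\log\log k)$. Both upper bounds are best possible. In particular, the limit theorems hold whenever $ka_k$ lies between two arbitrary positive powers of $k$.
\end{abstract}

\section{Summary.}

Erlihson and Granovsky \cite{EG} proved that the number $\nu_N$ of groups is asymptotically normal when $a_k=qk^{p-1}$, $q,p>0$. Panagiotou and Ramzews \cite{PR} extended their local limit theorem to regularly varying $a$. Our main result (Theorem \ref{main}) finds, for every real $p$, exactly which majorants $g$ make $\nu_N$ asymptotically normal for all $a$ with $qk^{p-1}\le a_k\le g_k$. For $p>0$ the answer is $\log g_k=o(k^{p/(p+2)})$. For $p=0$ and nondecreasing $kg_k$ it is $kg_k=o(\log k/\log\log k)$. For $p<0$ there are none.

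Section 2 describes the model and introduces two growth conditions on $a$, called (A) and (B).

Section 3 expresses the law of $\nu_N$ through independent Poisson variables, following Khintchine's method.

In Section 4 we prove the limit theorems under each of the two conditions. Under (A) we also obtain a rate of convergence and the asymptotics of the partition function.

Section 5 constructs parameter functions for which no normalization of $\nu_N$ has a normal limit, and completes the proof of the main result. It also shows that, among polynomially bounded $a$, the lower bound $ka_k/\log^2k\to\infty$ is sufficient and cannot be weakened to $ka_k\ge q\log^2k$.

In Section 6 we compare the results with earlier work on random combinatorial structures (RCS's) and give examples.

\section{The equilibrium measure and two growth conditions.}

Let $\Omega_N$ be the set of partitions $(n_1,\dots,n_N)$ of $N$, where $n_k$ counts the groups of size $k$. Let $a=(a_k)_{k\ge1}$ be positive. Consider a CFP in which the rate of merging groups of sizes $i$ and $j$, divided by the rate of the reverse split, is $a_{i+j}/(a_ia_j)$. Its equilibrium is (see \cite{Kelly,EG})
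\begin{equation}\label{mu}
\mu_N(n_1,\dots,n_N)=\frac1{c_N}\prod_{k=1}^N\frac{a_k^{n_k}}{n_k!},
\end{equation}
where $c_N$ is the partition function. We study $\nu_N=n_1+\dots+n_N$ under $\mu_N$. The measure $\mu_N$ depends only on $a_1,\dots,a_N$, and is unchanged when $a_k$ is replaced by $a_ke^{-\delta k}$.

Put
\[
\theta_k=ka_k,\qquad f(L)=\inf_{k\ge L}\theta_k,\qquad T(L)=\sup_{k\ge1}\theta_ke^{-k/L}.
\]
Our conditions, in which $L\to\infty$, are
\begin{itemize}
\item[(A)] $f(L)\to\infty$ and $\log T(L)=o\big(\sqrt{f(L)}\big)$;
\item[(B)] $\inf_k\theta_k>0$ and $T(L)\log(2+T(L))=o\big(\sum_{k\le L}a_k\big)$.
\end{itemize}
Each implies that $\sum a_kx^k$ has radius of convergence $1$ and that $\sum ka_k=\infty$.

\begin{lemma}\label{cond}
Let $q>0$.
\begin{itemize}
\item[(a)] If $p>0$, $a_k\ge qk^{p-1}$ and $\log a_k=o(k^{p/(p+2)})$, then (A) holds.
\item[(b)] If $a$ is polynomially bounded and $\theta_k/\log^2k\to\infty$, then (A) holds.
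\item[(c)] If $q\le\theta_k=o(\log k/\log\log k)$, then (B) holds.
\end{itemize}
\end{lemma}

\pf (a) For each $\eta>0$ we have $\log\theta_k\le C_\eta+\eta k^{p/(p+2)}$, and $\eta k^{p/(p+2)}\le k/L$ when $k\ge(\eta L)^{(p+2)/2}$. Hence $\log T(L)\le C_\eta+\eta(\eta L)^{p/2}$, whereas $f(L)\ge qL^p$.

(b) Here $\log T(L)=O(\log L)$ and $f(L)/\log^2L\to\infty$.

(c) Treating $k\le L^2$ and $k>L^2$ separately gives $T(L)=o(\log L/\log\log L)$, whereas $\sum_{k\le L}a_k\ge q\log L$. \qed

Below, $c$ and $C$ are positive constants that may change from line to line, $\varphi$ is the standard normal density, and $\Rightarrow$ is weak convergence.

\section{A Poisson representation for the number of groups.}

Given nonnegative $\lambda_k$, let $Z_k$ be independent Poisson variables with means $\lambda_k$. We think of $Z_k$ as the number of points of a Poisson process at $k$. Write
\[
V=\sum_kZ_k,\qquad S=\sum_kkZ_k,\qquad m_j=\sum_kk^j\lambda_k,
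\]
\[
B^2=m_2,\qquad b=\frac{m_1}{m_2},\qquad \sigma^2=m_0-\frac{m_1^2}{m_2}.
\]
If $\lambda_k=a_ke^{-\delta k}$ with $\delta>0$, then (\ref{mu}) gives the conditioning relation (see \cite{ABT})
\begin{equation}\label{rep}
\PP(\nu_N=n)=\frac{\PP(V=n,\,S=N)}{\PP(S=N)},\qquad c_N=e^{m_0+\delta N}\,\PP(S=N).
\end{equation}
We shall also use the size-bias identity
\begin{equation}\label{bias}
\E\big[Z_kF(V,S)\big]=\lambda_k\,\E F(V+1,S+k),
\end{equation}
valid for bounded $F$.

As is usual in Khintchine's method, we take $\delta=\delta_N$ to be the unique solution of
\begin{equation}\label{saddle}
m_1=\sum_{k\ge1}ka_ke^{-\delta k}=N,
\end{equation}
and we put $L=2/\delta$. Under (A) or (B), $L\to\infty$ as $N\to\infty$, and
\begin{equation}\label{env}
f(k)e^{-2k/L}\le k\lambda_k\le T(L)e^{-k/L},\qquad k\ge1.
\end{equation}
With this choice of $\delta$, let $x_n=(n-m_0)/\sigma$. We say that $a$ has \emph{property} (N) if, as $N\to\infty$,
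\[
\sup_n\big|\sigma\PP(\nu_N=n)-\varphi(x_n)\big|\to0,\qquad \frac{\nu_N-m_0}{\sigma}\Rightarrow N(0,1),
\]
and all moments converge in the second relation. In particular, (N) gives $\Var\nu_N\sim\sigma^2$.

\section{Local and central limit theorems for the number of groups.}

We start with an elementary estimate.

\begin{lemma}\label{trig}
For $\ell\ge3$ and $t,\xi\in[-\pi,\pi]$,
\[
\sum_{\ell<k\le2\ell}\big(1-\cos(t+k\xi)\big)\ge c\,\ell\min(1,t^2+\ell^2\xi^2).
\]
\end{lemma}

\pf If the sum has $n$ terms, it is at least $n-|\sin(n\xi/2)/\sin(\xi/2)|\ge cn\min(1,n^2\xi^2)$. This suffices when $\ell|\xi|\ge|t|/4$. Otherwise every $t+k\xi$ is at distance at least $|t|/2$ from $2\pi\mathbb Z$. \qed

The next result is a local limit theorem for the pair $(V,S)$. In it, $\lambda_k$, $f$ and $H$ depend on a parameter $L\to\infty$, and (\ref{saddle}) is not assumed.

\begin{proposition}\label{biv}
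Let $H\ge1$ and $\eps:=H/\sqrt f\to0$. Suppose that
\begin{itemize}
\item[(i)] $k\lambda_k\ge e^{-4}f$ for $L<k\le2L$;
\item[(ii)] $\min_{\sqrt L<k\le L}k\lambda_k\to\infty$;
\item[(iii)] $k\lambda_k\le fe^{H-k/L}$ for all $k$.
\end{itemize}
Then, for large $L$, we have $\sigma^2\ge cf$ and, for all integers $n,m$,
\begin{equation}\label{bivllt}
\Big|2\pi\sigma B\,\PP(V=n,\,S=m)-e^{-(x^2+y^2)/2}\Big|\le C\eps e^{-|x|},
\end{equation}
where $x=(n-m_0-b(m-m_1))/\sigma$ and $y=(m-m_1)/B$.
\end{proposition}

\pf Let $w_k=\big((1-bk)/\sigma,\ k/B\big)$. Then $\sum_k\lambda_k(z\cdot w_k)^2=|z|^2$ for $z\in\mathbb R^2$. We identify $z$ with the pair $(t,\xi)$ defined by $z\cdot w_k=t+k\xi$. Thus $t=z_1/\sigma$, $\xi=z_2/B-bz_1/\sigma$ and $dz=\sigma B\,dt\,d\xi$.

\step1 \emph{A single group has little influence.} Keeping only the terms $L<k\le2L$, we get from (i)
\begin{equation}\label{quad}
|z|^2=\sum_k\lambda_k(t+k\xi)^2\ge cf\,(t^2+L^2\xi^2).
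\end{equation}
Hence $\sigma^2\ge cf$ and $|w_k|\le C(1+k/L)/\sqrt f$, however large the other $\lambda_k$ may be.

Let $D=C_1LH$, where $C_1$ is a large constant. By (iii), for $j=2,3$,
\[
\sum_{k>D}\lambda_k|w_k|^je^{|w_k|}\le Cf^{1-j/2}e^{H-D/(2L)}\le\tfrac12f^{1-j/2}.
\]
For $k\le D$ we have $|w_k|\le C\eps$. Since $\sum\lambda_k|w_k|^2=2$, it follows that
\begin{equation}\label{lyap}
\sum_k\lambda_k|w_k|^3e^{|w_k|}\le C\eps,\qquad \sum_{k\le D}\lambda_k(z\cdot w_k)^2\ge\tfrac12|z|^2 .
\end{equation}

\step2 \emph{The central rectangle.} Take $u=\pm1$ with $ux=|x|$. Put $\zeta=(u,0)+iz$ and
\[
\Phi(z)=\E\exp\Big(\zeta\cdot\sum_k(Z_k-\lambda_k)w_k\Big)=\exp\sum_k\lambda_k\big(e^{\zeta\cdot w_k}-1-\zeta\cdot w_k\big),
\]
where the dot product is bilinear. Let $\Pi=\{|t|\le\pi,\ |\xi|\le\pi\}$. Fourier inversion gives
\[
2\pi\sigma Be^{ux}\,\PP(V=n,S=m)=\frac1{2\pi}\int_\Pi\Phi(z)e^{-iz\cdot(x,y)}\,dz .
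\]
If $\Phi$ and $\Pi$ are replaced by $e^{\zeta\cdot\zeta/2}$ and $\mathbb R^2$, the right side becomes $e^{ux}e^{-(x^2+y^2)/2}$. So it is enough to prove
\begin{equation}\label{L1}
\int_{\mathbb R^2}\big|\Phi(z){\bf 1}_\Pi(z)-e^{\zeta\cdot\zeta/2}\big|\,dz\le C\eps.
\end{equation}
By Step 1, the exponent in $\Phi$ equals $\zeta\cdot\zeta/2+O(\eps(1+|z|^3))$, and
\[
|\Phi(z)|\le Ce^{-\psi(z)/2},\qquad\text{where}\quad \psi(z)=\sum_{k\le D}\lambda_k\big(1-\cos(t+k\xi)\big).
\]
On $\Pi_0=\{|t|\le1,\ |\xi|\le1/D\}$ we have $|t+k\xi|\le2$ for $k\le D$. Therefore $\psi(z)\ge c|z|^2$ there, by (\ref{lyap}). As $|e^\alpha-e^\beta|\le|\alpha-\beta|\max(|e^\alpha|,|e^\beta|)$, the contribution of $\Pi_0$ to (\ref{L1}) is $O(\eps)$. By (\ref{quad}), $\Pi_0$ contains the disc $|z|\le c/\eps$, so the Gaussian term contributes $O(\eps)$ outside $\Pi_0$.

\step3 \emph{The rest of $\Pi$.} The area of $\Pi$ in the variable $z$ may be too large for a pointwise bound on $\Phi$ to suffice. We use the inequality $\psi(z-z')\le2\psi(z)+2\psi(z')$, familiar from estimates of concentration functions \cite{Hal}.

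Let $\Pi'\subset\Pi$ be a closed rectangle with sides at most $1$ in $t$ and at most $1/D$ in $\xi$. Let $z'$ minimize $\psi$ on $\Pi'$. For $z\in\Pi'$ we have $z-z'\in\Pi_0$, and so $4\psi(z)\ge\psi(z-z')\ge c|z-z'|^2$. Consequently
\begin{equation}\label{box}
\int_{\Pi'}e^{-\psi(z)/2}\,dz\le e^{-\psi(z')/4}\int_{\Pi'}e^{-\psi(z)/4}\,dz\le Ce^{-\psi(z')/4}.
\end{equation}

By (i) and Lemma \ref{trig}, $\psi\ge cf\min(1,t^2+L^2\xi^2)$ on $\Pi$. If $L|\xi|\ge1$, apply the lemma also with those $\ell=L/2,L/4,\dots$ that satisfy $\ell\ge\max(\sqrt L,1/|\xi|)$. There are at least $\frac12\log(L|\xi|)-C$ of them, and by (ii) each adds at least $16$ to $\psi$ when $L$ is large. Thus
\[
\psi\ge cf+8\log(L|\xi|)-C\qquad\text{if } L|\xi|\ge1.
\]
For each $j\ge0$, the part of $\Pi\setminus\Pi_0$ with $j/D\le|\xi|\le(j+1)/D$ is covered by a bounded number of rectangles $\Pi'$. On these, $|t|\ge1$ if $j=0$, and $L|\xi|\ge j/(C_1H)$ if $j\ge1$. Summing (\ref{box}) gives
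\[
\int_{\Pi\setminus\Pi_0}|\Phi|\,dz\le C\Big(e^{-cf}+\sum_{1\le j\le C_1H}e^{-cj^2/\eps^2}+e^{-cf}\sum_{j>C_1H}\frac{H^2}{j^2}\Big)=O(\eps).
\]
This proves (\ref{L1}). \qed

\begin{theorem}[The limit theorems under (A)]\label{thA}
Assume (A), choose $\delta$ by (\ref{saddle}), and let
\[
\eps_N=\frac{\max\{1,\ \log(T(L)/f(L))\}}{\sqrt{f(L)}} .
\]
Then $\eps_N\to0$ and, for large $N$ and all $n$,
\begin{equation}\label{lltA}
\big|\sigma\PP(\nu_N=n)-\varphi(x_n)\big|\le C\eps_Ne^{-|x_n|}.
\end{equation}
In particular, $a$ has property (N), and the Kolmogorov distance and the error in each moment are $O(\eps_N)$. Moreover,
\begin{equation}\label{cN}
c_N=\frac{e^{m_0+\delta N}}{\sqrt{2\pi m_2}}\,\big(1+O(\eps_N)\big).
\end{equation}
\end{theorem}

\pf By (\ref{env}), Proposition \ref{biv} applies with $f=f(L)$ and $\eps=\eps_N$. Take $m=N=m_1$ in (\ref{bivllt}) and sum over $n$. Since $1/\sigma=O(\eps_N)$, we get $\sqrt{2\pi}B\,\PP(S=N)=1+O(\eps_N)$. Now (\ref{rep}) gives (\ref{lltA}) and (\ref{cN}). The remaining assertions follow by summing (\ref{lltA}). \qed

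Under (B) the total mass $S$ need not be asymptotically normal, and a different argument is required. We show that $\PP(S=N)$ hardly changes when all the $\lambda_k$ are multiplied by a factor close to $1$.

\begin{theorem}[The limit theorems under (B)]\label{thB}
If (B) holds, then $a$ has property (N), and $\sigma^2\sim m_0$.
\end{theorem}

\pf Let $\theta=\inf\theta_k$ and $T=\max(T(L),\sqrt{m_0})$. Since $m_0\ge e^{-2}\sum_{k\le L}a_k\to\infty$, we have
\begin{equation}\label{Tprop}
\theta e^{-2k/L}\le k\lambda_k\le Te^{-k/L},\qquad T\to\infty,\qquad T\log T=o(m_0),\qquad m_0\le T^2.
\end{equation}
Also $m_0\le T\log(1+L)$, so $\log T=o(\log L)$. For any set $I$ of sizes and any $x>0$ we have $\sum_Ik\lambda_k\le Tx+x^{-1}\sum_Ik^2\lambda_k$. Optimizing over $x$,
\begin{equation}\label{corr}
\Big(\sum_Ik\lambda_k\Big)^2\le4T\sum_Ik^2\lambda_k .
\end{equation}
In particular, $\sigma^2=m_0-O(T)\sim m_0$.

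Fix a real $u$ and put $s=u/\sqrt{m_0}$, so that $s\sqrt{T\log T}\to0$. Let $\PP_s$ and $\E_s$ refer to the means $e^s\lambda_k$. For real $v<N$ let $h(v)=j\lambda_j$ with $j=N-\lfloor v\rfloor$, and let $h(v)=0$ for $v\ge N$. Then $0\le h\le T$, and (\ref{bias}) gives
\begin{equation}\label{hid}
N\,\PP_s(V=n,\,S=N)=e^s\,\E_s\big[h(S);\,V=n-1\big].
\end{equation}

\step1 \emph{We show that $\E h(S)\ge cT^{-2}$.} By (\ref{bias}), $\E S=N$, (\ref{Tprop}) and the Cauchy--Schwarz inequality,
\[
\tfrac12\E|S-N|=\sum_kk\lambda_k\,\PP(N-k\le S<N)\le2TL\,\E\big[e^{-(N-S)/L};\,S<N\big]\le2TL\sqrt{\E h(S)/\theta}.
\]
On the other hand, $S$ is the sum of two independent variables, one of which, $S^*$, is the mass of a Poisson process with means $\theta e^{-4}/k$ on $(L,2L]$. By Jensen's inequality,
\[
\E|S-N|\ge\E|S^*-\E S^*|\ge\PP(S^*=0)\,\E S^*\ge cL.
\]

\step2 \emph{Removing the small groups.} Put $\theta'=\theta e^{-3}$, $L_1=LT^{-10/\theta'}$ and $K_0=L_1T^{-21}$. Then $L/K_0=T^{O(1)}$, and $K_0$ exceeds any fixed power of $T$ for large $N$. Let $(V^\circ,S^\circ)$ and $(V',S')$ be the contributions to $(V,S)$ of the sizes $k\le K_0$ and $k>K_0$.

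Under $\PP_s$, split off an independent Poisson process with means $\theta'/k$ on $(L_1,L]$. It is empty with probability $O(T^{-10})$. Given that it has $j\ge1$ points, they are independent, with a monotone probability function bounded by $1/L_1$. Shifting one of them by an integer $v$ changes its law by at most $|v|/L_1$ in total variation. Hence
\[
d_{TV}\big((V',S'),\,(V',S'+v)\big)=O(T^{-10})\qquad\text{for } |v|\le K_0T^{11}.
\]
Since $\E_sS^\circ\le2TK_0$, we have $\PP_s(S^\circ>K_0T^{11})=O(T^{-10})$. Let $W$ be an independent $N(0,K_0^2)$ variable. Conditioning on $(V^\circ,S^\circ)$, or on $W$, we obtain, uniformly in $n$,
\begin{align}
\E_s[h(S);\,V=n-1]&=\E_s[h(S');\,V=n-1]+O(T^{-9}),\label{rem1}\\
\E_sh(S)=\E_sh(S')+O(T^{-9})&=\E_sh(S'+W)+O(T^{-9}).\label{rem2}
\end{align}

\step3 \emph{Changing the means.} Call a variable $Y$ \emph{insensitive} if, uniformly over measurable $F$ with values in $[0,1]$,
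\[
\E_sF(Y)\le(1+o(1))\,\E F(Y)+O(T^{-10}),
\]
and the same holds with $\E$ and $\E_s$ interchanged. By Fubini's theorem, the sum of two independent insensitive variables is insensitive. We prove that $S'+W$ is insensitive.

Let $K$ be the largest number of the form $2^jK_0$, $j\ge1$, with
\[
\sum_{K/2<k\le K}\lambda_k\ge T^{9/10}.
\]
Put $K=K_0$ if there is no such number. Write $S'=S_1+S_2$, where $S_1$ comes from the sizes $K_0<k\le K$ and $S_2$ from the sizes $k>K$.

There are $O(\log T)$ dyadic intervals between $K_0$ and $LT$, and $\sum_{k>LT}\lambda_k=o(1)$. Hence $\Lambda_2:=\sum_{k>K}\lambda_k\le T$ for large $N$. With $V_2=\sum_{k>K}Z_k$, the likelihood ratio of $(Z_k)_{k>K}$ under $\PP_s$ and $\PP$ is
\[
\exp\big(s(V_2-\Lambda_2)+O(s^2T)\big).
\]
Under both measures, $|V_2-\Lambda_2|\le C\sqrt{T\log T}$ with probability $1-O(T^{-10})$. So $S_2$ is insensitive.

It remains to treat $S_1+W$, and we may assume $K>K_0$. Let $\alpha_s=e^s\alpha_0$ and $\beta_s^2=e^s\beta_0^2$ be the mean and variance of $S_1$ under $\PP_s$. Then
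\[
\tau:=K/\beta_s=O(T^{-9/20}),\qquad \beta_s/K_0\le T^{C},\qquad \alpha_0/\beta_0\le2\sqrt T,
\]
the last by (\ref{corr}). Let $X=(S_1+W-\alpha_s)/\beta_s$. For complex $\zeta$ with $|\operatorname{Re}\zeta|\le7\sqrt{\log T}$,
\begin{equation}\label{mgf}
\Psi(\zeta):=\E_se^{\zeta X}=\exp\big(\zeta^2/2+O(\tau|\zeta|^3+\tau^2|\zeta|^2)\big).
\end{equation}
We claim that the density of $X$ under $\PP_s$ is $(1+o(1))\varphi(x)$, uniformly for $|x|\le7\sqrt{\log T}$. This density, multiplied by $e^{x^2/2}$, equals
\[
\frac1{2\pi}\int_{\mathbb R}\Psi(x+iz)\,e^{-x^2/2-ixz}\,dz .
\]
By (\ref{mgf}), the integrand tends to $e^{-z^2/2}$, uniformly for bounded $z$. With $\xi=z/\beta_s$, its modulus is at most
\[
C\exp\big(-\psi_1(\xi)/4-K_0^2\xi^2/2\big),\qquad \psi_1(\xi)=\sum_{K_0<k\le K}\lambda_k(1-\cos k\xi).
\]
We distinguish three ranges.
\begin{itemize}
\item If $|\xi|\le1/K$, then $\psi_1(\xi)\ge cz^2$.
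\item If $1/K\le|\xi|\le1/T$, put $\eta=T^{-1/10}/30$. At most $3K|\xi|\,(2\eta/|\xi|+1)$ integers $k\in(K/2,K]$ have $k\xi$ within $\eta$ of $2\pi\mathbb Z$. Each has $\lambda_k\le2T/K$, so their $\lambda_k$ sum to at most $12T\eta+6\le T^{9/10}/2$. The remaining $k\in(K/2,K]$ give $\psi_1(\xi)\ge c\eta^2T^{9/10}\ge cT^{7/10}$.
\item If $|\xi|\ge1/T$, then $K_0^2\xi^2/4\ge T$.
\end{itemize}
The last two ranges thus contribute at most $C(\beta_s/K_0)e^{-cT^{7/10}}=o(1)$ to the integral. Dominated convergence in the first range proves the claim.

For real $v$ write $x(s)=(v-\alpha_s)/\beta_s$. If $|x(0)|\le6\sqrt{\log T}$, then
\[
x(s)-x(0)=O(|s|\sqrt T)=o(1/\sqrt{\log T}).
\]
By the claim, applied with $s$ and with $0$, the two densities of $S_1+W$ have ratio $1+o(1)$ at such $v$. The other $v$ have probability $O(T^{-10})$ under both measures, by (\ref{mgf}) and Chernoff's bound. So $S_1+W$ is insensitive, and hence so is $S'+W$.

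Taking $F=h/T$ and using Step 1 and (\ref{rem2}), we conclude that
\begin{equation}\label{stab}
\E_sh(S)\sim\E_sh(S')\sim\E h(S')\sim\E h(S).
\end{equation}

\step4 \emph{Conclusion.} By (\ref{rep}), (\ref{hid}) summed over $n$, and (\ref{stab}),
\[
\E e^{s(\nu_N-m_0)}=e^{m_0(e^s-1-s)}\,\frac{\PP_s(S=N)}{\PP(S=N)}\to e^{u^2/2}.
\]
This gives the central limit theorem and the convergence of moments.

For the local theorem, let $\mathbb Q$ have density $h(S')/\E h(S')$ with respect to $\PP$. By (\ref{hid}), (\ref{rem1}) and Step 1,
\[
\PP(\nu_N=n)=(1+o(1))\,\mathbb Q(V^\circ+V'=n-1)+O(T^{-7}),
\]
and $T^{-7}=o(m_0^{-1/2})$. Put $\Lambda'=\E V'$. Then $\Lambda'=O(T\log T)=o(m_0)$. Under $\mathbb Q$, the variable $V^\circ$ is Poisson with mean $m_0-\Lambda'$ and is independent of $V'$. By (\ref{stab}),
\[
\E_{\mathbb Q}\,e^{s(V'-\Lambda')}=e^{\Lambda'(e^s-1-s)}\,\frac{\E_sh(S')}{\E h(S')}\to1 .
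\]
Thus $(V'-\Lambda')/\sqrt{m_0}\to0$ in $\mathbb Q$-probability. The local limit theorem for the Poisson variable $V^\circ$ completes the proof. \qed

The exponent $p/(p+2)$ has a simple heuristic explanation. For $a_k\asymp k^{p-1}$, the mass $S$ fluctuates on the scale $B\asymp L^{1+p/2}$. One group of size $R\asymp B$ would therefore shift $\nu_N$ visibly. Such a group appears once $\log a_R$ reaches $\delta R\asymp R^{p/(p+2)}$. The next section makes this precise.

\section{Sharpness of the conditions.}

We use two classical facts. By Cram\'er's decomposition theorem, if $Z$ is standard normal and $Y$ is independent of $Z$, nonconstant and bounded above, then $Z+Y$ is not normal. By convergence of types, if some normalization of $\nu_N$ has a nondegenerate non-normal limit along a subsequence, then no normalization of $\nu_N$ converges to $N(0,1)$.

\begin{lemma}\label{spike}
Let $\lambda$ satisfy the hypotheses of Proposition \ref{biv}, and let $R$ be integers such that $R/B\to\gamma$ and $m_1/(B\sigma)\to\rho$, with $\gamma,\rho\in(0,\infty)$. Take $N=\lfloor m_1\rfloor$ and the parameter function $\lambda_k+{\bf 1}_{\{k=R\}}$. Then
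\[
\frac{\nu_N-m_0}\sigma\Rightarrow Z-\gamma\rho J,
\]
where $Z$ is standard normal, $J$ is independent of $Z$, and $\PP(J=j)$ is proportional to $e^{-\gamma^2j^2/2}/j!$, $j\ge0$. Here $m_0,m_1,B,\sigma$ refer to $\lambda$.
\end{lemma}

\pf The added term produces an independent Poisson number of extra groups of size $R$. Given total mass $N$, the probability of $j$ extra groups and $n$ other groups is proportional to $\PP(V=n,S=N-jR)/j!$. For fixed $j$ and $m=N-jR$, the coordinates in (\ref{bivllt}) are $x=(n-m_0)/\sigma+j\gamma\rho+o(1)$ and $y=-j\gamma+o(1)$. By (\ref{bivllt}), $B\,\PP(S=m)$ is bounded uniformly in $m$, so dominated convergence applies to the sum over $j$. \qed

For $p=0$ one exceptional size is not enough, and we use two blocks of sizes. For $\gamma>0$, let $\mathcal F_\gamma$ be the family of laws of $Z+Y$, where $Z$ is standard normal, $Y$ is independent of $Z$, and
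\[
\PP(Y=0)=\PP(-\gamma\le Y\le-\gamma/4)=\tfrac12.
\]
This family is weakly compact and contains no normal law.

\begin{lemma}\label{blocks}
Let $\theta\ge1$ and $\eta>0$, and let $a$ be positive with $a_k=\theta/k$ for all large $k$. For integers $K\to\infty$ put $M=\lfloor\eta\log K/\log\log K\rfloor$. One can increase finitely many $a_k$ with $k>K$, keeping $ka_k\le3M$ for these $k$, and choose $N>K$, so that the laws of
\[
\frac{\nu_N-M-\theta\log K}{\sqrt{\theta\log K}}
\]
are tight and all their limit points lie in $\mathcal F_\gamma$, with $\gamma=\sqrt{\eta/\theta}$.
\end{lemma}

\pf Let $d_r$ be the partition function of the unmodified $a$, with $d_r=0$ for $r<0$. Its generating function is $(1-z)^{-\theta}$ times the exponential of a polynomial, so $d_r\asymp(r+1)^{\theta-1}$ for $r\ge0$. By Theorem \ref{thB}, the unmodified $\nu_r$ satisfies $(\nu_r-\theta\log r)/\sqrt{\theta\log r}\Rightarrow N(0,1)$.

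Put $\kappa=\sqrt{\log M}$ and $R=\lceil\kappa K\sqrt M\rceil$. Add $M/K$ to $a_k$ for $K<k\le2K$, and add $w/K$ to $a_k$ for $R<k\le R+K$. The number $w=O(M^{1/4})$ is chosen below. The bound $ka_k\le3M$ then holds for large $K$.

\step1 \emph{The conditional law.} Let $J$ be Poisson with mean $M$, and let $G$ be a sum of $J$ independent uniform integers from $(K,2K]$. Let $G_i$ be an independent sum of $i$ independent uniform integers from $(R,R+K]$. Take $N=\lfloor\E G\rfloor$, put $r=N-G-G_i$, and define
\[
A_i(E)=(K\sqrt M)^{1-\theta}\,\E[d_r;\,E],\qquad A_i=(K\sqrt M)^{1-\theta}\,\E d_r .
\]
In the modified model, let $I$ count the groups due to the second addition. The probability that $I=i$ and that the added groups satisfy $E$ is proportional to $w^iA_i(E)/i!$. Given the added groups, the other groups follow the unmodified measure $\mu_r$.

Set
\[
X=\frac{J-M}{\sqrt M},\qquad D=\frac{\E G-G}{K\sqrt M}=-\frac{3K+1}{2K}\,X-U .
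\]
Given $J$, the variable $U$ so defined is a sum of $J$ independent symmetric terms, each with range at most $M^{-1/2}$. We have $\Var D\to7/3$, and the lower tail bound for compound Poisson sums gives $\PP(D\ge t)\le e^{-t^2/5}$ for $t\ge0$. Since $r\le K\sqrt M(D-i\kappa)$, H\"older's inequality gives
\begin{equation}\label{hold}
A_i(E)\le C\,\PP(E,\ r\ge0)^{5/6},\qquad A_i\le CM^{-i^2/6}.
\end{equation}

\step2 \emph{The choice of $w$.} For $i=0,1$, the event $D\ge i\kappa+2$ forces $r\ge K\sqrt M$. By the symmetry of $U$,
\[
A_i\ge c\,\PP\big(X\le-\tfrac23(i\kappa+2)\big).
\]
Hence $A_0\asymp1$. Stirling's formula gives $A_1\ge M^{-2/9+o(1)}\ge M^{-1/4}$. Take $w=A_0/A_1$. By (\ref{hold}), $\sum_{i\ge2}w^iA_i/i!=O(M^{-1/6})$. So in the modified model the events $I=0$ and $I=1$ each have probability $\frac12+o(1)$.

\step3 \emph{The two cases.} By (\ref{hold}), an event $E$ is negligible given $I=0$ if $\PP(E)\to0$. It is negligible given $I=1$ if $\PP(E,\ r\ge0)=O(M^{-1/3})$.

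In both cases $\PP(0\le r\le K/M)\le e^{-M}+(K/M+1)/K=O(1/M)$, and $r\le2MK$. Therefore $\log r=\log K+O(\log\log K)$ with conditional probability tending to $1$.

Given $I=0$, we have $X/\kappa\to0$ in probability.

Now let $I=1$. First, $\PP(X<-\kappa)\le M^{-1/2}$. Next, $r\ge0$ implies $D\ge\kappa$ and $J\le N/K\le1.6M$. If also $X>-\kappa/4$, then $-U\ge0.6\kappa$. By Hoeffding's inequality, the probability of this is at most $\exp(-2(0.6\kappa)^2/1.6)=M^{-0.45}$. So, given $I=1$, we have $-1\le X/\kappa\le-1/4$ with probability tending to $1$.

Finally, $\nu_N=M+X\sqrt M+I+\nu_r$, and $\kappa\sqrt M/\sqrt{\theta\log K}\to\gamma$. The conditional central limit theorem for $\nu_r$ supplies the independent normal term. \qed

We can now prove the main result.

\begin{theorem}[The sharp range of the central limit theorem]\label{main}
Let $q>0$, $p\in\mathbb R$ and $g_k\ge qk^{p-1}$. If $p=0$, assume that $kg_k$ is nondecreasing. Let $\mathcal A$ be the class of parameter functions with
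\[
qk^{p-1}\le a_k\le g_k,\qquad k\ge1.
\]
The following are equivalent.
\begin{itemize}
\item[(1)] Every $a\in\mathcal A$ has property (N).
\item[(2)] For every $a\in\mathcal A$, some centering and scaling of $\nu_N$ converges weakly to $N(0,1)$.
\item[(3)] Either $p>0$ and $\log g_k=o(k^{p/(p+2)})$, or $p=0$ and $kg_k=o(\log k/\log\log k)$.
\end{itemize}
\end{theorem}

\pf Lemma \ref{cond} and Theorems \ref{thA} and \ref{thB} show that (3) implies (1), and (1) clearly implies (2). Suppose that (3) fails. We construct $a\in\mathcal A$ violating (2).

\medskip\noindent\emph{The case $p<0$.} Take $a_k=qk^{p-1}$. Then $\nu_N-1$ converges weakly to the Poisson law with mean $\sum a_k$ \cite{BG}, so (2) fails.

\medskip\noindent\emph{The case $p>0$.} For some $\eta>0$ there are infinitely many $R$ with $\log g_R\ge2\eta R^{p/(p+2)}$. Let $a\in\mathcal A$ equal $qk^{p-1}$ for all large $k$. Let $R\to\infty$ through these values, and put $\delta=\eta R^{-2/(p+2)}$, $L=2/\delta$ and $\lambda_k=a_ke^{-\delta k}$. By Lemma \ref{cond}(a) and (\ref{env}), the hypotheses of Proposition \ref{biv} hold. Also $m_j\sim q\Gamma(p+j)\delta^{-p-j}$, so Lemma \ref{spike} applies with
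\[
\gamma^2=\frac{\eta^{p+2}}{q\Gamma(p+2)},\qquad \rho^2=p.
\]
Adding $1$ to $\lambda_R$ amounts to replacing $a_R$ by $qR^{p-1}+\exp(\eta R^{p/(p+2)})$, which is at most $g_R$ for large $R$. The limit law in Lemma \ref{spike} is not normal, and it does not depend on the initial terms of $a$.

Now iterate, starting from $a_k=qk^{p-1}$. At stage $j$, choose $R$ larger than $N_{j-1}$ and than all indices modified earlier. Take it so large that the normalized law of $\nu_{N_j}$ is within L\'evy distance $1/j$ of this limit law, where $N_j$ is the value of $N$ given by the lemma. Later stages do not change $\mu_{N_j}$. The resulting $a\in\mathcal A$ has a non-normal limit along $N_j$, so it violates (2).

\medskip\noindent\emph{The case $p=0$.} For some $\eta>0$ there are infinitely many $K$ with $Kg_K\ge3\eta\log K/\log\log K$. In particular, $kg_k\to\infty$. Put $\theta=\max(q,1)$, and start from an $a\in\mathcal A$ that equals $\theta/k$ for large $k$. Since $kg_k$ is nondecreasing, the modifications in Lemma \ref{blocks}, made for these $K$, stay in $\mathcal A$. Iterate as above, getting within distance $1/j$ of $\mathcal F_\gamma$ at stage $j$. By compactness, the resulting $a$ has a subsequential limit in $\mathcal F_\gamma$, so it violates (2). \qed

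One may instead fix a polynomial upper bound and ask for the weakest lower bound.

\begin{theorem}\label{log2}
Every polynomially bounded $a$ with $ka_k/\log^2k\to\infty$ has property (N). On the other hand, for any $q,\eta>0$ there is an $a$ with $ka_k\ge q\log^2(k+1)$ and $a_k=O(k^\eta)$ for which no normalization of $\nu_N$ converges to $N(0,1)$.
\end{theorem}

\pf The first assertion follows from Lemma \ref{cond}(b) and Theorem \ref{thA}.

For the second, let $ka_k=q\log^2(k+1)$ for all large $k$. For $L\to\infty$ put $\ell=\log L$ and $K=\lfloor L/\sqrt\ell\rfloor$. Add $\ell^3/K$ to $a_k$ for $K<k\le2K$, and then let $\lambda_k=a_ke^{-2k/L}$. The hypotheses of Proposition \ref{biv} hold with $f=q\ell^2$ and $H=O(\log\ell)$. Moreover,
\[
m_0\sim\Big(\frac q3+1\Big)\ell^3,\qquad m_1\sim\frac32L\ell^{5/2},\qquad m_2\sim\Big(\frac q4+\frac73\Big)L^2\ell^2 .
\]
Thus $\sigma^2/\ell^3$ has a positive limit, and Lemma \ref{spike} applies with $R=\lfloor\eta L\ell/2\rfloor$. It adds $e^{2R/L}\le L^\eta\le R^\eta$ to $a_R$. Iterate as in the proof of Theorem \ref{main}. \qed

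\noindent{\bf Remark.} These are sharp statements about classes of parameter functions. We do not claim that (A) or (B) is necessary for an individual $a$.

\section{RCS's: comparison with earlier work, and examples.}

If an assembly has $k!\,a_k$ connected structures on $k$ labelled points, then (\ref{mu}) is the law of its component counts \cite{ABT}. The same measure describes the cycle counts of a random permutation with cycle weights $\theta_k$. Our theorems therefore apply to the number of components, or cycles, in these models.

\medskip\noindent{\bf Regularly varying weights.} The case $a_k=qk^{p-1}$, $p>0$, is treated in \cite{EG}, and fluctuations for $a_k\sim qk^{p-1}$ in \cite{EG2}. Maples, Nikeghbali and Zeindler \cite{MNZ} proved a central limit theorem under an analytic admissibility condition on $\sum a_kx^k$. As in their work, our proof of Theorem \ref{thB} goes through the real Laplace transform.

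Panagiotou and Ramzews \cite[Theorem 1.6]{PR} proved the local limit theorem for regularly varying $a$ of index $p-1>-1$. They left open whether $\Var\nu_N\sim m_0/(p+1)$. For such $a$ we have $T(L)\asymp f(L)\asymp m_0$ and $m_j\sim\Gamma(p+j)\delta^{-j}m_0/\Gamma(p)$. So $\eps_N\asymp1/\sigma$, and Theorem \ref{thA} gives
\[
\E\nu_N=m_0+O(1),\qquad \Var\nu_N=\sigma^2+O(\sigma)\sim\frac{m_0}{p+1}.
\]
This answers their question for assemblies; multisets are not considered here. The resulting Berry--Esseen bound $O(1/\sigma)$ has optimal order, since $\nu_N$ is integer valued. The bound also holds whenever $a_k\asymp k^{p-1}$, $p>0$.

\medskip\noindent{\bf Oscillating weights.} Suppose that $ck^{p_1-1}\le a_k\le Ck^{p_2-1}$. Freiman and Granovsky \cite{FG} obtained the asymptotics of $c_N$ under the restriction $p_1>2p_2/3$. Under the same restriction, \cite{PR} gives $\E\nu_N^j\sim m_0^j$, but no law for the fluctuations. Theorem \ref{thA} gives both (\ref{cN}) and property (N) for all $0<p_1\le p_2<\infty$.

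\medskip\noindent{\bf The boundary $p=0$.} Logarithmic assemblies, with $\theta_k\to\theta>0$, are the subject of \cite{ABT}. Manstavi\v cius \cite{Man} approximated the small component counts by independent ones when $\theta_k$ is bounded above and below. Step 2 in the proof of Theorem \ref{thB} is in the spirit of these approximations. Robles and Zeindler \cite{RZ} proved the central limit theorem for regular weights growing like a power of $\log k$. Theorem \ref{thB} allows unbounded oscillation, up to the limit identified in Theorem \ref{main}.

\medskip\noindent{\bf Example 1. Linear forests with a parity rule.} Take forests of labelled directed paths, where a path on an even number $k$ of vertices carries one of $k^d$ marks, for a fixed integer $d\ge1$. Then $a_k=1$ for odd $k$ and $a_k=k^d$ for even $k$. Here $p_1=1$ and $p_2=d+1$, which is outside the range of \cite{FG,PR}. Property (N) holds for every $d$.

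\medskip\noindent{\bf Example 2. Stretched exponential weights.} Let $e^{k^\alpha}\le a_k\le e^{k^\beta}$ with $0<\alpha\le\beta<1$. Then $\log T(L)$ grows at most polynomially and $f(L)\ge e^{L^\alpha}$. So (A) holds.

\medskip\noindent{\bf Example 3. Permutations with coloured cycles.} Allow $\theta_k$ colours for a cycle of length $k$, where the $\theta_k$ are arbitrary integers in $[1,\,1+(\log k)^\beta]$. If $\beta<1$, the number of cycles always has property (N). If $\beta\ge1$, Theorem \ref{main} provides real weights in this range for which the number of cycles is not asymptotically normal.

\end{document}
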